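# A short resolvent proof of the Dong–Kim theorem on time-fractional equations with partially SMO coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Kim proved unique solvability, in weighted mixed-norm Sobolev spaces, of time-fractional parabolic equations whose coefficients have partially small mean oscillations. We give a short proof, for both divergence and non-divergence forms, under a weaker hypothesis. It starts from the $L_2$ energy estimate and imports no solvability or regularity theorem. A single resolvent splitting replaces the Hölder estimates, mean oscillation estimates and auxiliary boundary value problems of the original proof.

## 1. The result

Fix $\alpha,\delta\in(0,1)$ and $p,q\in(1,\infty)$. Let $w_1\in A_p(\mathbb R)$ and $w_2\in A_q(\mathbb R^d)$ satisfy $[w_1]_{A_p},[w_2]_{A_q}\le K_1$, and put
$$X=L_p\big(\mathbb R,w_1dt;\,L_q(\mathbb R^d,w_2dx)\big).$$
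Let $X_T$ be the same space over $(0,T)\times\mathbb R^d$; its elements are extended by zero. We write $\langle f\rangle_Q$ for an average. A *cylinder of radius $\rho$* is a set $(t-\rho^{2/\alpha},t)\times B_\rho(x)$.

A real measurable matrix $a=(a^{ij})$ on $\mathbb R^{1+d}$ is *$\delta$-elliptic* if $a^{ij}\xi_i\xi_j\ge\delta|\xi|^2$ and $|a^{ij}|\le\delta^{-1}$. It is a *model* if, in addition,
$$a=a(t,x_1),\qquad a^{11}=\ell(t)\,m(x_1),\qquad \delta\le \ell,m\le\delta^{-1}.$$

**Hypothesis $(H_\gamma)$.** The matrix $a$ is $\delta$-elliptic, and for each cylinder $Q$ of radius at most $R_0$ there is a model $\bar a$ with $\langle|a-\bar a|\rangle_Q\le\gamma$.

For $|a^i|,|b^i|,|c|\le K_0$, consider in $(0,T)\times\mathbb R^d$ the equations
$$-\partial_t^\alpha u+D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu=D_ig_i+f,\tag{1}$$
$$-\partial_t^\alpha u+a^{ij}D_{ij}u+b^iD_iu+cu=f.\tag{2}$$
As in [1], the zero initial condition is imposed by reading $\partial_t^\alpha u$ as the functional $\varphi\mapsto-\int I^{1-\alpha}u\,\varphi_t$ on $C_c^\infty([0,T)\times\mathbb R^d)$. Here $I^{1-\alpha}u=\Gamma(1-\alpha)^{-1}\int_0^t(t-\sigma)^{-\alpha}u(\sigma,x)\,d\sigma$.

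**Theorem.** *There is $\gamma=\gamma(d,\delta,\alpha,p,q,K_1)>0$ such that, under $(H_\gamma)$, the following hold for $0<T<\infty$, with $N=N(d,\delta,\alpha,p,q,K_1,K_0,R_0,T)$.*

1. *For $f,g_i\in X_T$, equation (1) has a unique solution with $u,Du\in X_T$, and*
$$\|u\|_{X_T}+\|Du\|_{X_T}\le N\big(\|f\|_{X_T}+\|g\|_{X_T}\big).$$
2. *For $f\in X_T$, equation (2) has a unique solution with $u,Du,D^2u\in X_T$, and*
$$\|u\|_{X_T}+\|Du\|_{X_T}+\|D^2u\|_{X_T}\le N\|f\|_{X_T}.$$

The equations then bound $\partial_t^\alpha u$ in $X_T+\operatorname{div}X_T$ and in $X_T$, respectively. These are therefore the full estimates in the spaces $\mathcal H^{\alpha,1}_{p,q,w,0}$ and $\mathbb H^{\alpha,2}_{p,q,w,0}$ of [1].

**The theorem contains Theorems 2.8 and 2.9 of [1].** For each cylinder $Q$ of radius at most $R_0$, Assumption 2.6 $(\gamma_0)$ there supplies a matrix $\tilde a(t,x_1)$ of partial averages of $a$, with $\langle|a-\tilde a|\rangle_Q\le N\gamma_0$. Its entry $\tilde a^{11}$ depends only on $t$ or only on $x_1$. At those $(t,x_1)$ where $\tilde a$ is not $\delta/2$-elliptic, replace it by $\tilde a^{11}I$. At such points $|a-\tilde a|\ge\delta/2$, so the resulting model satisfies $|a-\bar a|\le N|a-\tilde a|$. Thus $(H_{N\gamma_0})$ holds with $\delta/2$ in place of $\delta$ and $N=N(d,\delta)$.

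### Previous work and what is new

Kim, Kim and Lim [8] developed an $L_q(L_p)$ theory for coefficients continuous in $x$ and piecewise continuous in $t$. Dong and Kim treated coefficients measurable in $t$ [2, 4], in $x_1$ [3], and, without weights, in $(t,x_1)$ [5]. The best known result for this class is [1], whose 50-page proof relies on [3, 4, 5]. I know of no other proof. The recent papers [6, 7] concern spatially nonlocal operators and Hölder–Zygmund spaces, and do not allow coefficients measurable in $x_1$.

The contribution here is the proof. After scaling a box to unit size, we write $u=v+Ru$, where $R$ is a resolvent of a model operator and $v$ is controlled by the data. We show that $R$ improves the integrability of derivatives in two ways:

- Two commutation identities give the unweighted theory of the models (Section 4).
- Comparison with the constant-coefficient resolvent then gives weights, mixed norms and variable coefficients in one step, for both forms at once (Section 5).

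All memory effects in the local estimates are absorbed by one inequality, $\omega*\omega\le N\omega$. As a by-product, $a^{11}$ may be close to a product $\ell(t)m(x_1)$, and the model may be chosen independently on each cylinder.

Several ingredients are borrowed. Raising the exponent in finitely many steps is from [2]. The change of variable, the use of $mD_1u$ and the stretching of $x'$ in Section 4 follow Dong and Kim [1, 5, 9]. Resolvents as approximate identities are familiar from [10, 11]. Lemma 4 is a variant of the lemmas in [10, 12, 13], in the spirit of the local maximal function estimates of [14].

## 2. Preliminaries

Write $x=(x_1,x')$, and let $D'$ and $\Delta'$ act in $x'$. Put $n=d+2/\alpha$. In Sections 2–4, the letter $p$ in $L_p$ and $Y_p$ denotes a generic exponent. Call $(p,s)$ *close* if $1\le p\le s<\infty$ and $1/p-1/s<1/n$.

### Two classical facts

Let $M_t$ and $M_x$ be the uncentered maximal operators over intervals and cubes. Put $\mathcal M=M_tM_x$ and $\mathcal M_rf=(\mathcal M|f|^r)^{1/r}$.

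**(F1)** *For some $r>1$, the operators $M_t$, $\mathcal M$ and $\mathcal M_r$ are bounded on $X$ and on its dual $X'=L_{p'}(w_1^{1-p'};L_{q'}(w_2^{1-q'}))$. The exponent and the bounds depend only on $d,p,q,K_1$.*

Indeed, Muckenhoupt's theorem handles $M_x$, and also $M_t$ when $p=q$. Extrapolation in $t$ handles $M_t$ in general, and the openness of the $A_p$ condition supplies $r$. See [15, Chapter 7].

**(F2)** *The one-sided stable density $\eta$, with Fourier transform $e^{-(i\tau)^\alpha}$, vanishes for $t<0$ and satisfies $0\le\eta(t)\le N(1+|t|)^{-1-\alpha}$* [16, XIII.6 and XVII.6].

### Local norms with tails

For $j=(j_0,\bar j)\in\mathbb Z\times\mathbb Z^d$, let $C_j=j+[0,1)^{1+d}$ and
$$\omega(j)=(1+|j_0|)^{-1-\alpha}(1+|\bar j|)^{-1-d}.$$
Then $\omega$ is summable and $\omega*\omega\le N\omega$. For the latter, treat each factor separately and use that $|l|$ or $|j-l|$ is at least $|j|/2$. Define
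$$[f]_p(j)=\|f\|_{L_p(C_j)},\qquad \|f\|_{Y_p}=\sum_j\omega(j)[f]_p(j).$$
These Banach norms increase with $p$, and $L_p$ is dense in $Y_p$ for $p<\infty$.

Let $\nu$ be the finite measure with density $\omega(j)$ on $C_j$. This density is dominated by a summable combination of normalized indicators of boxes containing $C_0$. Hence
$$\|f\|_{L_p(C_0)}\le\|f\|_{Y_p}\le N\|f\|_{L_p(\nu)}\le N\inf_{C_0}\mathcal M_pf.\tag{3}$$
In particular, $X$ embeds continuously in $Y_r$.

### The derivative on the whole line

For $\varphi\in C_c^\infty(\mathbb R^{1+d})$, set
$$\partial^\alpha\varphi=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{\varphi(t,x)-\varphi(t-\sigma,x)}{\sigma^{1+\alpha}}\,d\sigma=\frac1{\Gamma(1-\alpha)}\int_0^\infty\frac{\varphi_t(t-\sigma,x)}{\sigma^{\alpha}}\,d\sigma .$$
Its symbol is $(i\tau)^\alpha$, and its transpose $\partial_*^\alpha$ is obtained by reversing time. Since $[\partial_*^\alpha\varphi]_\infty\le N_\varphi\,\omega$, the distribution $\partial^\alpha u$ is defined for $u\in Y_1$ and depends continuously on $u$. Its restriction to $\{t<T\}$ depends only on $u$ there.

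If $u=0$ for $t<0$, Fubini's theorem gives $\int u\,\partial_*^\alpha\varphi=-\int I^{1-\alpha}u\,\varphi_t$. So (1) and (2) mean exactly that the zero extension of $u$ satisfies them as distributions in $\{t<T\}$.

Let $\zeta$ be smooth, with support $\Sigma$ and with $\zeta,\zeta_t$ bounded. The commutator $[\partial^\alpha,\zeta]u$ is a constant multiple of
$$\int_0^\infty\big(\zeta(t,x)-\zeta(t-\sigma,x)\big)u(t-\sigma,x)\,\sigma^{-1-\alpha}d\sigma.$$
With $\chi(\sigma)=\min(\sigma^{-\alpha},\sigma^{-1-\alpha})1_{\sigma>0}$, this gives
$$|[\partial^\alpha,\zeta]u|\le N\chi*_t(1_\Sigma|u|)+N1_\Sigma\,(\chi*_t|u|).\tag{4}$$

### One notation for both forms

For $\lambda>0$ we use the following notation.

| Form | $P_au$ | $\mathcal D_\lambda u$ | $\mathcal B_\lambda h$ |
|---|---|---|---|
| $k=1$ | $\partial^\alpha u-D_i(a^{ij}D_ju)$ | $(\sqrt\lambda\,u,\ Du)$ | $\sqrt\lambda\,h_0+D_ih_i$ |
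| $k=2$ | $\partial^\alpha u-a^{ij}D_{ij}u$ | $(\lambda u,\ \sqrt\lambda\,Du,\ D^2u)$ | $h$ |

We study the equation
$$(P_a+\lambda)u=\mathcal B_\lambda h\quad\text{in }\mathbb R^{1+d}.\tag{5}$$
For a space $Z$, *the $Z$-estimate* means that $\|\mathcal D_\lambda u\|_Z\le N\|h\|_Z$ whenever (5) holds with $\mathcal D_\lambda u,h\in Z$. *Solvability in $Z$* means that such a $u$ exists for every $h\in Z$. In both forms,
$$(P_a-P_{\bar a})u=\mathcal B_\lambda g\quad\text{with}\quad |g|\le|a-\bar a|\,|D^ku|.\tag{6}$$

Let $\mathcal L$ be $P_a$ minus the lower-order terms of (1) or (2), which may be zero. For $0\le\theta\le1$, put
$$a_\theta=(a^{11})^\theta\Big(\theta\frac{a}{a^{11}}+(1-\theta)I\Big),\qquad \mathcal L_\theta=P_{a_\theta}+\theta(\mathcal L-P_a).$$
This path joins $P_I=\partial^\alpha-\Delta$ to $\mathcal L$. The matrix $a_\theta$ is $\delta^2$-elliptic, $a_\theta^{11}=(a^{11})^\theta$, and $a\mapsto a_\theta$ is Lipschitz on $\delta$-elliptic matrices, uniformly in $\theta$. Thus, with $\delta^2$ in place of $\delta$, models go to models and $(H_\gamma)$ goes to $(H_{N\gamma})$.

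### Scaling

The *dyadic boxes of size $2^i$*, $i\in\mathbb Z$, are the cells of the grid generated by $[0,2^{\lfloor2i/\alpha\rfloor})\times[0,2^i)^d$. These grids are nested, and the parent of a box $Q$ has measure at most $N|Q|$.

To *normalize* a box of size $\rho$ with lower corner $(t_0,x_0)$, compose all functions with $(t,x)\mapsto(t_0+\rho^{2/\alpha}t,\,x_0+\rho x)$, multiply $u$ by $\rho^{-k}$, and replace $\lambda$ by $\rho^2\lambda$. This preserves (5), the values of $\mathcal D_\lambda u$ and $h$, the class of models, and $\mathcal M$. The box becomes a subset of $C_0$ of measure at least $1/2$.

## 3. Four lemmas

Let $\Psi_\sigma(x)$ be the heat kernel, let $\eta_\sigma(t)=\sigma^{-1/\alpha}\eta(\sigma^{-1/\alpha}t)$, and set
$$E_\lambda(t,x)=\int_0^\infty e^{-\lambda\sigma}\eta_\sigma(t)\Psi_\sigma(x)\,d\sigma .$$
This kernel vanishes for $t<0$, and its Fourier transform is $((i\tau)^\alpha+|\xi|^2+\lambda)^{-1}$.

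**Lemma 1.** *Fix $\lambda>0$ and write $E=E_\lambda$.*

*(a) Convolutions with $E$ and $DE$ are bounded from $Y_p$ to $Y_s$ if $(p,s)$ is close.*

*(b) For $u,f,g\in Y_1$, the equation $(P_I+\lambda)u=f+D_ig_i$ holds if and only if $u=E*f+D_iE*g_i$.*

*(c) For $\beta\ge0$ we have $\big(e^{-\beta t}(E+|DE|)\big)*|f|\le\epsilon(\beta)\mathcal Mf$, where $\epsilon(\beta)<\infty$ and $\epsilon(\beta)\to0$ as $\beta\to\infty$.*

*Proof.* (a) Define $\vartheta$ and $\pi$ by $\vartheta=1/p-1/s=1-1/\pi$. We have $|D\Psi_\sigma|\le N\sigma^{-1/2}\Psi_{2\sigma}$ and
$$\|\eta_\sigma\|_{L_\pi}\le N\sigma^{-\vartheta/\alpha},\quad \eta_\sigma\le N\sigma|t|^{-1-\alpha},\quad \|\Psi_\sigma\|_{L_\pi}\le N\sigma^{-d\vartheta/2},\quad \Psi_\sigma\le N\sigma^{1/2}|x|^{-1-d}.$$
In each of $t$ and $x$, use the norm bound on cells adjacent to the origin and the pointwise bound elsewhere. Since $n\vartheta<1$,
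$$[E]_\pi+[DE]_\pi\le N\omega\int_0^\infty e^{-\lambda\sigma}\big(\sigma^{-(1+n\vartheta)/2}+\sigma^{3/2}\big)d\sigma\le N\omega .$$
Young's inequality on each pair of cubes gives $[E*f]_s+[DE*f]_s\le N\omega*[f]_p$. Now sum against $\omega$ and use $\omega*\omega\le N\omega$.

(b) For $\varphi\in C_c^\infty$, put $\psi=(P_I+\lambda)\varphi$. Then $[\psi]_\infty\le N_\varphi\,\omega$, and $E*\psi=\varphi$ by Fourier transform. The equation says that $u*\psi=f*\varphi+g_i*D_i\varphi$ for every $\varphi$. Convolving this with $E$ gives the formula, and convolving the formula with $\psi$ gives the equation. All convolutions converge absolutely, as in (a).

(c) By (F2), $e^{-\beta t}\eta_\sigma$ has an even decreasing majorant whose integral is uniformly bounded and, for each $\sigma$, tends to $0$ as $\beta\to\infty$. Convolution with a radially decreasing function is bounded by its integral times the maximal function. Apply this in $t$ and in $x$, and use dominated convergence in $\sigma$. ∎

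**Lemma 2.** *Fix $\lambda>0$. If the $X$-estimate holds for $\mathcal L_\theta+\lambda$ uniformly in $\theta$, then $(\mathcal L+\lambda)u=\mathcal B_\lambda h$ is solvable in $X$. The solution operator is causal: if $h=0$ for $t<\tau$, then $u=0$ for $t<\tau$.*

*Proof.* For $\theta=0$ and $h\in C_c^\infty$, take $u=E_\lambda*\mathcal B_\lambda h$. By Lemma 1 it is a solution with $\mathcal D_\lambda u\in X$. It vanishes for $t<\tau$ if $h$ does. The estimate and the density of test functions, in $\mathbb R^{1+d}$ and in $\{t>\tau\}$, settle the case $\theta=0$.

Next, $(\mathcal L_{\theta'}-\mathcal L_\theta)u=\mathcal B_\lambda(e\,\mathcal D_\lambda u)$ for a matrix function $e$ that is uniformly small when $|\theta'-\theta|$ is small. Finitely many Neumann series therefore lead to $\theta=1$, and each preserves causality. ∎

**Lemma 3 (the splitting).** *Suppose that $P_a+\mu$ is solvable in $L_p$ and satisfies the $L_p$-estimate with constant $N_0$, for all $\mu\ge1$. Then the following hold for any sufficiently large $\Lambda$, the threshold depending only on $d,\delta,\alpha,p,N_0$.*

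*(a) For $\mu\ge\Lambda$, the operator $P_a+\mu$ is solvable in $Y_p$ and satisfies the $Y_p$-estimate uniformly in $\mu$.*

*(b) For $\lambda>0$, define on $Y_p$ the operator*
$$R=(\Lambda-\lambda)_+\,(P_a+\Lambda)^{-1}.$$
*If (5) holds with $\mathcal D_\lambda u,h\in Y_p$, then*
$$u=v+Ru,\qquad\|\mathcal D_\lambda v\|_{Y_p}\le N\|h\|_{Y_p}.\tag{7}$$
*If $(p,s)$ is close, then*
$$\|Rf\|_{Y_s}\le N\|f\|_{Y_p}.\tag{8}$$
*The constants depend only on $d,\delta,\alpha,p,s,N_0,\Lambda$.*

*Proof.* (a) Let $(P_a+\mu)u=\mathcal B_\mu h$ with $\mathcal D_\mu u,h\in Y_p$. Fix $\zeta_0\in C_c^\infty$ equal to $1$ near $\overline{C_0}$, and let $\zeta=\zeta_0(\cdot-j)$, with support $\Sigma$. In either form, the product rule gives $(P_a+\mu)(\zeta u)=\mathcal B_\mu g$ with
$$|g|\le N1_\Sigma\big(|h|+\mu^{-1/2}|\mathcal D_\mu u|\big)+|[\partial^\alpha,\zeta]u|.$$
By (4) and Minkowski's inequality, the last term has $L_p$ norm at most $N(\omega*[u]_p)(j)$. Since $|u|\le\mu^{-1/2}|\mathcal D_\mu u|$, the $L_p$-estimate for $\zeta u$ yields
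$$[\mathcal D_\mu u]_p\le N\omega*\big([h]_p+\mu^{-1/2}[\mathcal D_\mu u]_p\big).$$
Sum against $\omega$ and use $\omega*\omega\le N\omega$. For large $\mu$ the last term is absorbed, which proves the $Y_p$-estimate. Solvability follows because $L_p$ is dense in $Y_p$.

(b) If $\lambda\ge\Lambda$, then $R=0$ and (7) is part (a). Otherwise $v=u-Ru$ solves $(P_a+\Lambda)v=\mathcal B_\lambda h=\mathcal B_\Lambda\tilde h$ with $|\tilde h|\le|h|$, and (a) again gives (7).

Part (a) also gives $\|\mathcal D_\Lambda Rf\|_{Y_p}\le N\|f\|_{Y_p}$. By (6), $(P_I+\Lambda)Rf=\mathcal B_\Lambda g$ with $\|g\|_{Y_p}\le N\|f\|_{Y_p}$. Lemma 1(a),(b) now gives (8). ∎

**Lemma 4.** *Let $r,s\in(1,\infty)$, and suppose that $\mathcal M_r$ is bounded on $X'$. Let $F,G,H\ge0$. Suppose that on each dyadic box $Q$ there are $V,W\ge0$ with*
$$F\le V+W,\qquad\langle V\rangle_Q\le\langle G\rangle_Q,\qquad\langle W^s\rangle_Q^{1/s}\le\langle H\rangle_Q .$$
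*Then, with $N$ independent of $\kappa\in(0,1)$,*
$$\|F\|_X\le N\kappa^{1/r'-1}\|G\|_X+N\kappa^{1/r'-1/s}\|H\|_X .$$

*Proof.* By monotone convergence we may assume that $F$ has bounded support. Put $\Phi=\kappa^{-1}\mathcal MG+\kappa^{-1/s}\mathcal MH$. For $\tau>0$, let $\Omega=\{F>\tau\}$.

The maximal dyadic boxes with $|\Omega\cap Q|>\kappa|Q|$ are disjoint and cover $\Omega$ up to a null set. By maximality they satisfy $|\Omega\cap Q|\le N\kappa|Q|$. At every point of such a box,
$$\tau<\langle V+W\rangle_{\Omega\cap Q}\le\kappa^{-1}\langle V\rangle_Q+\kappa^{-1/s}\langle W^s\rangle_Q^{1/s}\le\Phi .$$
For $0\le\varphi\in X'$, Hölder's inequality therefore gives
$$\int_{\{F>\tau\}}\varphi\le N\kappa^{1/r'}\sum_Q|Q|\langle\varphi^r\rangle_Q^{1/r}\le N\kappa^{1/r'}\int_{\{\Phi>\tau\}}\mathcal M_r\varphi .$$
Integrating in $\tau$, we get $\int F\varphi\le N\kappa^{1/r'}\|\Phi\|_X\|\varphi\|_{X'}$. Duality and (F1) finish the proof. ∎

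## 4. Model operators without weights

**Proposition 5.** *Let $a$ be a model, $1<p<\infty$ and $\lambda>0$. In both forms, (5) is solvable in $L_p$, and the $L_p$-estimate holds with $N=N(d,\delta,\alpha,p)$.*

*Proof.* Let $\mathrm{Div}(p)$ and $\mathrm{Non}(p)$ denote the estimate for $k=1$ and $k=2$, asserted for all $\delta$, all models and all $\lambda$. By Lemma 2 with $X=L_p$, each implies solvability, and so makes Lemma 3 available.

**Step 1: $\mathrm{Div}(2)$ holds.** Take the Fourier transform of (5), multiply by $\overline{\hat u}$, take real parts and integrate. Since $\operatorname{Re}(i\tau)^\alpha\ge0$,
$$\lambda\|u\|_2^2+\delta\|Du\|_2^2\le\|h\|_2\|\mathcal D_\lambda u\|_2 .$$

**Step 2: $\mathrm{Div}(p)$ implies $\mathrm{Div}(p')$.** Let (5) hold with $\mathcal D_\lambda u,h\in L_{p'}$. The transpose $P_a^*$ becomes a model operator when time is reversed. So for $g\in L_p$ we can solve $(P_a^*+\lambda)v=\mathcal B_\lambda g$ with $\|\mathcal D_\lambda v\|_p\le N\|g\|_p$.

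For an even mollifier $\varphi$, Fubini's theorem gives $\int(u*\partial^\alpha\varphi)\,v=\int u\,(v*\partial_*^\alpha\varphi)$. Insert the two equations, integrate by parts in $x$, and let $\varphi$ tend to the Dirac mass. We obtain
$$\int(\sqrt\lambda\,g_0u-g_iD_iu)=\int(\sqrt\lambda\,h_0v-h_iD_iv)\le N\|h\|_{p'}\|g\|_p .$$
As $g$ is arbitrary, $\mathrm{Div}(p')$ follows.

**Step 3: $\mathrm{Div}(p)$ implies $\mathrm{Non}(p)$.** Let (5) hold with $k=2$. Replace $x_1$ by the bi-Lipschitz coordinate $\int_0^{x_1}d\sigma/m(\sigma)$. The equation becomes $(\partial^\alpha+\lambda)u-D_i(\hat a^{ij}D_ju)=h$, where, for $i,j\ge2$,
$$\hat a^{11}=\ell/m,\qquad\hat a^{1j}=0,\qquad\hat a^{i1}=(a^{1i}+a^{i1})/m,\qquad\hat a^{ij}=a^{ij}.$$
The quadratic form of $\hat a$ at $\xi$ equals that of $a$ at $(\xi_1/m,\xi')$. So $\hat a$ is a model, with a smaller $\delta$. Apply $\mathrm{Div}(p)$ to this equation and to its $x'$-derivatives. In the original variables, this gives
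$$\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|DD'u\|_p\le N\|h\|_p .$$
Finally, $(\partial^\alpha+\lambda-a^{11}D_1^2-\Delta')u=\tilde h$ with $|\tilde h|\le|h|+N|DD'u|$. Hence
$$(\partial^\alpha+\lambda-D_1a^{11}D_1-\Delta')D_1u=D_1\tilde h,$$
and $\mathrm{Div}(p)$ bounds $\|D_1^2u\|_p$.

**Step 4: $\mathrm{Div}(p_0)$ implies $\mathrm{Div}(p)$ if $p>p_0$ and $(p_0,p)$ is close.** Choose $s>p$ with $(p_0,s)$ close. By Step 3, we may fix $\Lambda$ so that Lemma 3 applies at the exponent $p_0$ in both forms.

Let (5) hold with $k=1$ and $\mathcal D_\lambda u,h\in L_p$. Mollifying $a$ in $x_1$ preserves the class of models and, by (6), changes $h$ by a term tending to $0$ in $L_p$. So we may assume that all $x_1$-derivatives of $a$ are bounded. Their bounds will not enter the estimates.

Call $a$ *diagonal* if $a=\operatorname{diag}(a^{11},1,\dots,1)$. Put
$$F(u)=\begin{cases}|\mathcal D_\lambda u|&\text{if $a$ is diagonal},\\ \sqrt\lambda|u|+|D'u|&\text{otherwise.}\end{cases}$$

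Normalize a dyadic box and split $u=v+Ru$ as in (7), with exponent $p_0$. We have
$$(P_a+\Lambda)Ru=(\Lambda-\lambda)_+u,\qquad u,Du\in Y_{p_0}.$$
Applying Lemma 3(a) to difference quotients in $x$, twice, shows that $D^2Ru,D^3Ru\in Y_{p_0}$. We may therefore differentiate this equation and use uniqueness in $Y_{p_0}$. Since $a$ is independent of $x'$,
$$D'Ru=RD'u .$$
If $a$ is diagonal, we also use the identity
$$mD_1\big(\partial^\alpha-D_1\,\ell m\,D_1-\Delta'\big)=\big(\partial^\alpha-\ell m\,D_1^2-\Delta'\big)\,mD_1 .$$
It gives $mD_1Ru=\widetilde R(mD_1u)$, where $\widetilde R$ is the operator of Lemma 3 for the non-divergence form. In either case, (8) yields
$$\|F(Ru)\|_{Y_s}\le N\|F(u)\|_{Y_{p_0}}.$$

By (3) and (7), the hypothesis of Lemma 4 holds for $F(u)$ with
$$V=F(v),\quad W=F(Ru),\quad G=N\mathcal M_{p_0}h,\quad H=N\mathcal M_{p_0}F(u).$$
Apply that lemma with $X=L_p$ and $p<r'<s$; this is allowed because $r<p'$. For small $\kappa$ the $H$ term is absorbed, so
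$$\|F(u)\|_p\le N\|h\|_p .\tag{9}$$
This proves the estimate for diagonal models.

For a general model it remains to bound $D_1u$. For $A\ge1$, write
$$(\partial^\alpha+\lambda-D_1a^{11}D_1-A^2\Delta')u=\sqrt\lambda\,h_0+D_ig_i,$$
where $|g_1|\le|h|+N|D'u|$ and $|g_i|\le|h|+N|D_1u|+NA^2|D'u|$ for $i\ge2$. The substitution $x'=Ay'$ makes this operator diagonal and divides $g_2,\dots,g_d$ by $A$. The diagonal estimate gives
$$\|D_1u\|_p\le N\|h\|_p+NA\|D'u\|_p+NA^{-1}\|D_1u\|_p ,$$
with $N$ independent of $A$. Take $A$ large and use (9). This proves $\mathrm{Div}(p)$.

Steps 1 and 4 give $\mathrm{Div}(p)$ for all $p\ge2$, and Steps 2 and 3 give the remaining cases. ∎

## 5. Weights, mixed norms and variable coefficients

**Proposition 6.** *There are $\gamma$ and $N$, depending only on $d,\delta,\alpha,p,q,K_1$, and $\lambda_0$, depending also on $R_0$, such that under $(H_\gamma)$ the $X$-estimate holds for (5), in both forms, for all $\lambda\ge\lambda_0$.*

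*Proof.* Take $r$ from (F1). Fix exponents $1<p_0<p_1<\dots<p_J=s$ with $p_0<r$, $s>r'$ and each pair $(p_i,p_{i+1})$ close. By Proposition 5, we may fix $\Lambda$ so that Lemma 3 applies to every model at all these exponents. The spaces $Y_{p_i}$ are nested, so the corresponding resolvents agree by uniqueness.

**Step 1: $R$ improves all components of $\mathcal D_\lambda$.** We claim that the operator $R$ of any model $\bar a$ satisfies
$$\|\mathcal D_\lambda Rf\|_{Y_{p_{i+1}}}\le N\|\mathcal D_\lambda f\|_{Y_{p_i}}\qquad\text{for all }\lambda>0.\tag{10}$$
We may assume $\lambda<\Lambda$. Put $y=(\Lambda-\lambda)E_\Lambda*f$. Convolution commutes with $\mathcal D_\lambda$, so Lemma 1(a) gives (10) with $y$ in place of $Rf$. By Lemma 1(b) and (6),
$$(P_{\bar a}+\Lambda)(Rf-y)=(P_I-P_{\bar a})y=\mathcal B_\Lambda g,\qquad|g|\le N|\mathcal D_\lambda y| .$$
Lemma 3(a) gives $\|\mathcal D_\Lambda(Rf-y)\|_{Y_{p_{i+1}}}\le N\|\mathcal D_\lambda y\|_{Y_{p_{i+1}}}$, and (10) follows.

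**Step 2: freezing the coefficients.** Let $\varepsilon\in(0,1)$, to be chosen. Fix a cylinder $O$, of radius $L$ say, with $\nu(\mathbb R^{1+d}\setminus O)\le\varepsilon$. Let $\rho_0$ be the largest power of $2$ with $L\rho_0\le R_0$, and set
$$\gamma=\varepsilon/|O|,\qquad\lambda_0=\Lambda\rho_0^{-2}.$$

Let (5) hold with $\lambda\ge\lambda_0$ and $\mathcal D_\lambda u,h\in X$. Put $F=|\mathcal D_\lambda u|$, and normalize a dyadic box $Q$ of size at most $\rho_0$. Then $O$ corresponds to a cylinder of radius at most $R_0$. So $(H_\gamma)$ supplies a model $\bar a$ with
$$\int|a-\bar a|\,d\nu\le\gamma|O|+N\varepsilon\le N\varepsilon.$$
By (6), $(P_{\bar a}+\lambda)u=\mathcal B_\lambda\bar h$ with $|\bar h|\le|h|+|a-\bar a|F$. Put $\vartheta=1/p_0-1/r>0$. Since $a-\bar a$ is bounded, (3) and Hölder's inequality for $\nu$ give
$$\|\bar h\|_{Y_{p_0}}\le N\inf_{C_0}\big(\mathcal M_rh+\varepsilon^\vartheta\mathcal M_rF\big).$$

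**Step 3: iterating the splitting.** Apply (7) for $\bar a$, and substitute it into itself:
$$u=(v+Rv+\dots+R^{J-1}v)+R^Ju .$$
Put $V=|\mathcal D_\lambda(u-R^Ju)|$ and $W=|\mathcal D_\lambda R^Ju|$. By (7) and (10),
$$\|V\|_{Y_{p_0}}\le N\|\bar h\|_{Y_{p_0}},\qquad\|W\|_{Y_s}\le N\|F\|_{Y_{p_0}} .$$
By (3), the hypothesis of Lemma 4 holds on $Q$ with
$$G=N(\mathcal M_rh+\varepsilon^\vartheta\mathcal M_rF),\qquad H=N\mathcal M_rF.$$

If $Q$ has size exactly $\rho_0$, the normalized $\lambda$ is at least $\Lambda$. Then $R=0$, so $\langle F\rangle_Q\le\langle G\rangle_Q$. Every larger box is a disjoint union of such boxes, and there we take $V=F$ and $W=0$.

Lemma 4 and (F1) now give
$$\|F\|_X\le N\kappa^{1/r'-1}\big(\|h\|_X+\varepsilon^\vartheta\|F\|_X\big)+N\kappa^{1/r'-1/s}\|F\|_X ,$$
with $N$ independent of $\kappa$, $\varepsilon$ and $R_0$. Choose first $\kappa$ and then $\varepsilon$ small. ∎

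## 6. Proof of the theorem

Choose $\gamma$ so that Proposition 6, with $\delta^2$ in place of $\delta$, applies to every $a_\theta$. For $\lambda\ge1$, the lower-order terms have the form $\mathcal B_\lambda g$ with $|g|\le NK_0\lambda^{-1/2}|\mathcal D_\lambda u|$. Fix $\lambda\ge\lambda_0$ large enough to absorb them. Lemma 2 then provides a causal solution operator $S=(\mathcal L+\lambda)^{-1}$ with
$$\|\mathcal D_\lambda S\mathcal B_\lambda h\|_X\le N\|h\|_X .\tag{11}$$
In particular, $S$ acts on $X$. From now on, constants may depend on this fixed $\lambda$.

**Reduction to a fixed point.** Equations (1) and (2) read $\mathcal Lu=\mathcal B_\lambda h$ in $\{t<T\}$, with $h=-(\lambda^{-1/2}f,g)$ and $h=-f$, respectively. We claim that $u\in X_T$ is a solution with $\mathcal D_\lambda u\in X_T$ if and only if
$$u=S\mathcal B_\lambda h+\lambda Su\quad\text{for }t<T.\tag{12}$$

Sufficiency follows from (11) and the definition of $S$. For necessity, let $T'<T$, and take a smooth $\zeta(t)$ equal to $1$ for $t\le T'$ and supported in $\{t<T\}$. On all of $\mathbb R^{1+d}$,
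$$(\mathcal L+\lambda)(\zeta u)=\mathcal B_\lambda(\zeta h)+\lambda\zeta u+[\partial^\alpha,\zeta]u .$$
The commutator vanishes for $t<T'$. It belongs to $X$, since (4) bounds it by $N_\zeta M_tu$. Causality gives (12) for $t<T'$, and $T'$ is arbitrary.

**Contraction.** For $\beta>0$, give $X_T$ the equivalent norm $\|f\|_{(\beta)}=\|e^{-\beta t}f\|_{X_T}$. By Fubini's theorem,
$$\|f\|_{(\beta)}^p=\int_0^\infty p\beta e^{-p\beta\tau}\,\|f\|_{X_{\min(\tau,T)}}^p\,d\tau .$$
For $f\in X_T$, causality and (11) give $\|\mathcal D_\lambda Sf\|_{X_\tau}\le N\|f\|_{X_\tau}$ for every $\tau\le T$. Hence $\|\mathcal D_\lambda Sf\|_{(\beta)}\le N\|f\|_{(\beta)}$, with $N$ independent of $\beta$.

Moreover, $(P_I+\lambda)Sf=\mathcal B_\lambda g$ with $|g|\le N(|f|+|\mathcal D_\lambda Sf|)$. Both $g$ and $E_\lambda$ vanish for $t<0$. So Lemma 1(b),(c) and (F1) give
$$\|Sf\|_{(\beta)}\le N\epsilon(\beta)\,\big\|\mathcal M\big(e^{-\beta t}1_{(0,T)}\,g\big)\big\|_X\le N\epsilon(\beta)\|f\|_{(\beta)} .$$
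For large $\beta$, the operator $\lambda S$ therefore has norm at most $1/2$. Thus (12) has exactly one solution $u\in X_T$, and $\|u\|_{X_T}\le Ne^{\beta T}\|h\|_{X_T}$. Inserting this into (12) and using (11), we obtain $\|\mathcal D_\lambda u\|_{X_T}\le Ne^{\beta T}\|h\|_{X_T}$. This proves both parts of the theorem. ∎
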